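\documentclass{amsart}
\usepackage[a4paper,outer=3.4cm,inner=3.4cm,bottom=4cm,top=3.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\arabic*.}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
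\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\tf}{[\tfrac{1}{p}]}
\newcommand{\bs}{\bar\sigma}

\begin{document}
\title[Hodge symmetry for rigid hyperk\"ahler varieties]{Hodge symmetry for\\ rigid analytic hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hodge symmetry for every hyperk\"ahler rigid space over a $p$-adic field that has smooth projective reduction. For this class of spaces, this answers a question of Hansen--Li whose answer in general is negative. We also obtain the Fujiki relation, hard Lefschetz and the theorem of Looijenga--Lunts--Verbitsky for their Hodge cohomology. The main tool is an infinitesimal criterion for Hodge symmetry which rests on the multiplicativity of the Hodge--Tate decomposition. As an application, we deduce Hodge symmetry for hyperk\"ahler varieties in characteristic $p$ that satisfy the Mazur--Ogus conditions.
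\end{abstract}
\maketitle

\section{Introduction}
\subsection{Hodge symmetry for hyperk\"ahler spaces}
Fix a complete algebraically closed extension $C$ of $\Q_p$. To a connected smooth proper rigid space $X$ of dimension $d$ over $C$ one attaches its Hodge algebra
\[A=\bigoplus_{i,j}A^{i,j},\qquad A^{i,j}:=H^j(X,\Omega^i_X),\qquad A^m:=\bigoplus_{i+j=m}A^{i,j},\]
and the numbers $h^{i,j}:=\dim_CA^{i,j}$ and $b_m:=\dim_CA^m$. In one respect $X$ always resembles a compact K\"ahler manifold: its Hodge--de Rham spectral sequence degenerates \cite{Sch13,BMS}. But the Hodge symmetry
\begin{equation}\label{eq:sym}
h^{i,j}=h^{j,i}\quad\text{for all }i,j
\end{equation}
fails already for the Hopf surface. Hansen--Li \cite{HL} asked whether \eqref{eq:sym} holds when $X$ has a formal model with projective special fibre. Petrov \cite{Pet} showed that in general it does not, even if $X$ has \emph{smooth projective reduction}, by which we mean a smooth proper formal model over $\O_C$ with projective special fibre.

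The purpose of this article is to show that the answer becomes positive for hyperk\"ahler spaces with smooth projective reduction. We call $X$ \emph{hyperk\"ahler} if $d=2n>0$ and $H^0(X,\Omega^2_X)$ is spanned by an everywhere non-degenerate form. We call $c\in A^2$ a \emph{Lefschetz class} if $c^{d-m}:A^m\to A^{2d-m}$ is bijective for all $m\leq d$. Multiplication by a Lefschetz class is then part of a unique $\sll_2$-triple $(L_c,h,\Lambda_c)$ in which $h$ acts on $A^m$ by $m-d$.

\begin{Theorem}\label{t:main}
Let $X$ be a hyperk\"ahler rigid space of dimension $2n$ over $C$ with smooth projective reduction.
\begin{enumerate}
\item We have $h^{i,j}=h^{j,i}$ for all $i,j$.
\item There is a non-degenerate quadratic form $q$ on $A^2$ and a generator $\kappa$ of $A^{4n}$ such that $c^{2n}=q(c)^n\kappa$ for all $c\in A^2$. A class $c$ is Lefschetz if and only if $q(c)\neq0$.
\item The operators $L_c,\Lambda_c$ for all Lefschetz classes $c$ generate a Lie algebra isomorphic to $\so(A^2\oplus U)$, where $U$ is a hyperbolic plane.
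\end{enumerate}
\end{Theorem}

There is no condition on $p$, and $X$ need not be defined over a discretely valued field. The symplectic form may degenerate on the special fibre, and the cohomology of the formal model may have torsion.

Part 1 lets us extend a bound due to Beauville and Guan in the K\"ahler case \cite{Guan}:

\begin{Corollary}\label{c:b2}
In Theorem~\ref{t:main}, if $X$ has dimension $4$, then $b_2\leq 23$.
\end{Corollary}

\subsection{Previous results}
The following are the closest results that we know of.
\begin{enumerate}
\item Hansen--Li \cite{HL} prove $h^{1,0}=h^{0,1}$ for spaces with projective reduction. For smooth projective reduction, Petrov \cite{Pet} deduces from crystalline cohomology that $\sum_{i+j=m}(i-j)h^{i,j}=0$, which gives \eqref{eq:sym} for $i+j\leq2$. This relation is one of our ingredients. His counterexamples occur in all degrees $\geq3$.
\item For compact K\"ahler manifolds, the form $q$ and the relation in part 2 are due to Beauville, Bogomolov and Fujiki \cite{Bea,Fuj}. Part 3 is due to Verbitsky \cite{Ver} and Looijenga--Lunts \cite{LL}, whose proofs use hyperk\"ahler metrics. Fujiki relations for certain non-K\"ahler complex manifolds are proved in \cite{ACRT,KV}.
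\item If the special fibre has a projective lift in the same family as $X$, then \eqref{eq:sym} follows from complex Hodge theory. Deligne \cite{Del} constructs such lifts for K3 surfaces, and Langer--Zink \cite{LZ} study deformations of higher-dimensional analogues. These methods need non-degeneracy properties of the cohomology modulo $p$. We do not know whether every $X$ in Theorem~\ref{t:main} deforms to a projective variety.
\item Another K\"ahler property, namely formality, has recently been established by Petrov--Zavyalov \cite{PZ} for rigid spaces satisfying the weight-monodromy conjecture.
\end{enumerate}

\subsection{An infinitesimal criterion}
A class $\xi\in H^1(X,T_X)$ acts on $A$ by a contraction operator $\iota_\xi:A^{i,j}\to A^{i-1,j+1}$. Our main tool applies to spaces that need not be symplectic:

\begin{Theorem}\label{t:criterion}
Let $X$ be a connected smooth proper rigid space over $C$ with smooth projective reduction. Assume one of the following:
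\begin{enumerate}[label=(\alph*)]
\item for some $\alpha\in A^{1,1}$, the map $H^1(X,T_X)\to A^{0,2}$, $\xi\mapsto\iota_\xi\alpha$ is surjective, or
\item $h^{2,0}=1$, and some $\iota_\xi$ is non-zero on $A^2$.
\end{enumerate}
Then $A^{1,1}$ contains a Lefschetz class, and $h^{i,j}=h^{j,i}$ for all $i,j$.
\end{Theorem}

Thus a condition in degree two forces Hodge symmetry in all degrees. Condition (a) is Green's criterion \cite[\S5.3]{Voi}, which is used in K\"ahler geometry to find projective members in a family. We do not deform $X$, so obstructions play no role. Instead, we use the Hodge--Tate decomposition to carry a Lefschetz class from the special fibre into $A^2$. We then move it into $A^{1,1}$ by automorphisms of the algebra $A$ and a limit.

For hyperk\"ahler spaces, (b) holds unless $h^{1,1}=0$. We treat that case by a separate argument with Frobenius slopes.

\subsection{Positive characteristic}
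Together with the unobstructedness theorem of Brantner--Taelman \cite{BT}, which produces formal lifts, Theorem~\ref{t:main} has the following consequence.

\begin{Corollary}\label{c:charp}
Let $Y$ be a smooth projective geometrically connected variety over a perfect field of characteristic $p$, such that $H^0(Y,\Omega^2_Y)$ is spanned by a non-degenerate form. Assume that $Y$ has torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence. Then $h^{i,j}(Y)=h^{j,i}(Y)$ for all $i,j$. If $\dim Y=4$, then $b_2(Y)\leq23$.
\end{Corollary}

\subsection{The hypotheses}
A symplectic form alone does not suffice for Theorem~\ref{t:main}. In \S\ref{s:example} we adapt Petrov's construction to produce a symplectic eightfold with smooth projective reduction for which $h^{2,0}=4$ and $h^{3,0}\neq h^{0,3}$.

We do not settle the question of Hansen--Li for hyperk\"ahler spaces whose projective reductions are all singular. Smoothness of the model enters through Proposition~\ref{p:input}, which relies on hard Lefschetz for the special fibre.

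\section{Setup and Recollections}
The Hodge algebra $A(X)$ is defined in the same way over any non-archimedean field $K$ over $\Q_p$, and its formation commutes with extension of $K$. For geometrically connected $X$, the space $A^{2d}=A^{d,d}$ is a line, and Serre duality says that the product $A^{i,j}\times A^{d-i,d-j}\to A^{d,d}$ is a perfect pairing \cite{vdP}.

We may view $A$ as the hypercohomology of the commutative algebra
\[\textstyle\Sym(\Omega^1_X[-1])=\bigoplus_i\Omega^i_X[-i]\]
in the derived category of $X$. A class $\xi\in H^1(X,T_X)$ is a morphism $\Omega^1_X[-1]\to\O_X$. It therefore extends to a derivation of the symmetric algebra, and any two such derivations commute. Passing to cohomology gives commuting nilpotent derivations $\iota_\xi$ of $A$ of bidegree $(-1,1)$. We obtain two kinds of automorphisms of the graded algebra $A$:
\begin{equation}\label{eq:autos}
u_\xi:=\exp(\iota_\xi)\ \text{ for }\xi\in H^1(X,T_X),\qquad \tau_t:=\bigl(t^{i-j}\text{ on }A^{i,j}\bigr)\ \text{ for }t\in K^\times.
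\end{equation}

\begin{Definition}\label{d:det}
Let $H=\bigoplus_{m=0}^{2d}H^m$ be a finite-dimensional graded-commutative algebra over a field of characteristic $0$ with $\dim H^m=\dim H^{2d-m}$. After choosing bases, we define polynomial functions on $H^2$ by
\[D_m(c):=\det\bigl(c^{d-m}:H^m\to H^{2d-m}\bigr),\qquad D:=\prod_{m=0}^dD_m.\]
\end{Definition}

The Lefschetz classes are those with $D(c)\neq0$. In particular, whether $H$ has a Lefschetz class is unaffected by extension of scalars.

Now let $k$ be an algebraically closed field of characteristic $p$, let $W:=W(k)$, and let $K$ be a finite extension of $W\tf$ with completed algebraic closure $C_K$. Let $\mathfrak X$ be a connected smooth proper formal $\O_K$-scheme of relative dimension $d$, with generic fibre $X$ and special fibre $X_0$. We write
\[H_\et:=H^\ast_\et(X_{C_K},\Q_p),\qquad H_\dR:=H^\ast_\dR(X/K),\qquad H_\crys:=H^\ast_\crys(X_0/W)\tf.\]
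We will use the following known results.

\begin{Theorem}\label{t:recall}
\begin{enumerate}
\item \textup{(\cite[Corollary~1.8]{Sch13})} The Hodge--de Rham spectral sequence of $X$ degenerates, and there is a Galois-equivariant filtered isomorphism $H_\et\otimes_{\Q_p}B_\dR\cong H_\dR\otimes_KB_\dR$.
\item \textup{(\cite[Theorem~1.1]{BMS})} The Galois representation $H^m_\et$ is crystalline, with associated isocrystal $H^m_\crys$.
\item \textup{(\cite[\S2]{BO})} There is an isomorphism of graded algebras $H_\crys\otimes K\cong H_\dR$.
\item \textup{(\cite{KM})} The Chern class of an ample line bundle on $X_0$ is a Lefschetz class of $H_\crys$.
\end{enumerate}
\end{Theorem}

Part 4 is proved in \cite{KM} over finite fields. In general, one spreads out over a smooth connected $\F_p$-variety. The Lefschetz maps then become morphisms of convergent isocrystals \cite[\S3]{Ogus}, and such a morphism is bijective as soon as it is so at one closed point.

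The isomorphism in part 1 is induced by the morphisms of sheaves of differential graded algebras $\widehat{\Z}_p\to\O\mathbb B_\dR\otimes\Omega^\bullet_X\leftarrow\Omega^\bullet_X$ on the pro-\'etale site. It is thus multiplicative. Its $0$-th graded piece is the Hodge--Tate decomposition
\begin{equation}\label{eq:HT}
\textstyle H_\et\otimes_{\Q_p}C_K\cong\bigoplus_{i,j}A^{i,j}\otimes_KC_K(-i),
\end{equation}
which is consequently a Galois-equivariant isomorphism of graded algebras. A choice of generator of $\Z_p(1)$ identifies the right hand side with the algebra $A\otimes_KC_K$.

\section{The Hodge algebra in the case of projective reduction}
In this section we prove the following statement, which contains all the $p$-adic Hodge theory that we need.

\begin{Proposition}\label{p:input}
Let $X$ be a connected smooth proper rigid space over $C$ with smooth projective reduction.
\begin{enumerate}
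\item The algebra $A$ has a Lefschetz class.
\item We have $\sum_{i+j=m}(i-j)h^{i,j}=0$ for all $m$. In particular, $h^{2,0}=h^{0,2}$.
\item Assume that $h^{2,0}=1$ and $h^{1,1}=0$. Let $\sigma$ and $\bs$ be generators of $A^{2,0}$ and $A^{0,2}$. Then for all $m,r\geq0$, the maps $\sigma^r,\bs^r:A^m\to A^{m+2r}$ have the same rank.
\end{enumerate}
\end{Proposition}

\begin{Remark}
Part 2 is the relation from \cite{Pet}, and we include its short proof. For part 1, degeneration alone would not be enough: the associated graded of a filtered algebra with a Lefschetz class need not have one. This is why we pass through \eqref{eq:HT}.
\end{Remark}

\subsection{Discretely valued base fields}
\begin{Lemma}\label{l:dvr}
In the setting of Theorem~\ref{t:recall}, assume that $X_0$ is projective. Then the three assertions of Proposition~\ref{p:input} hold for $A=A(X)$.
\end{Lemma}
\begin{proof}
Let $\ell\in H^2_\crys$ be the class of an ample line bundle. It satisfies $\varphi(\ell)=p\ell$, and it is Lefschetz by Theorem~\ref{t:recall}.4. In the list
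\[H_\crys,\quad H_\dR,\quad H_\et,\quad A,\]
any two neighbours become isomorphic as graded algebras after an extension of scalars. Hence all four have a Lefschetz class. This proves 1.

For 2, Serre duality allows us to assume that $m\leq d$. The pairing $(x,y)\mapsto xy\ell^{d-m}$ on $H^m_\crys$ is perfect. As $H^{2d}_\crys$ has slope $d$, it shows that the slopes of $H^m_\crys$ are symmetric about $m/2$. Their sum is therefore $mb_m/2$. For a crystalline representation, the sum of the Frobenius slopes equals the sum of the jumps of the Hodge filtration \cite{Fon}. By Theorem~\ref{t:recall}.1--2, this says that $\sum_{i+j=m}ih^{i,j}=mb_m/2$, which is 2.

For 3, let us call a line in degree two \emph{null} if its elements satisfy $c^d=0$. Comparing bidegrees and using part 1, we see that $d=2n$ is even and that
\[(a\sigma+b\bs)^d=\tbinom{2n}{n}a^nb^n\sigma^n\bs^n\quad\text{with}\quad\sigma^n\bs^n\neq0.\]
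So $H^2_\et\otimes C_K$ has exactly two null lines, namely the two summands in \eqref{eq:HT}. Being the zeros of a binary form over $\Q_p$, they are either both defined over $\Q_p$, or conjugate over a quadratic extension of $\Q_p$.

Suppose that they are defined over $\Q_p$. Since \eqref{eq:HT} is Galois-equivariant, $H^2_\et$ is then a sum of two crystalline characters whose Hodge filtrations jump at $2$ and at $0$. The slopes of $H^2_\crys$ are thus $2$ and $0$. This is impossible, because $\ell\neq0$ spans a line of slope $1$.

Hence the two null lines are conjugate. Conjugation of the coefficients is a semilinear automorphism of the graded algebra, so it preserves the ranks of multiplication maps. This proves 3.
\end{proof}

\subsection{Spreading out}
To pass to $C$, we place $X$ in a family over a discretely valued field in which the special fibre does not change.

\begin{proof}[Proof of Proposition~\ref{p:input}]
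Let $\mathfrak X$ be a smooth model of $X$ with projective special fibre $X_0$ over the residue field $k$ of $C$. Choose an embedding $W=W(k)\to\O_C$ lifting the identity of $k$. Let $\mathfrak Y\to\Spf(R)$ be a versal formal deformation of $X_0$, where $R$ is a complete Noetherian local $W$-algebra. By an argument of Conrad--Gabber \cite[Proposition~13.15 and the proof of Corollary~13.16]{BMS}, $\mathfrak X$ is the pullback of $\mathfrak Y$ along a continuous homomorphism $R\to\O_C$.

Let $x_1,\dots,x_s$ generate the maximal ideal of $R$, and choose $N$ such that each $x_i^N$ maps into $p\O_C$. The $p$-adic completion of $R[y_1,\dots,y_s]/(py_i-x_i^N)$ is topologically of finite type over $W$, and it maps to $\O_C$. Let $B$ be its image. Then $B\tf\subseteq C$ is an affinoid domain, and $\mathfrak Y$ gives rise to a smooth proper morphism
\[f:\mathcal X\to S:=\Spa(B\tf)\]
of rigid spaces over $W\tf$. Its fibre over the tautological $C$-point is $X$. Its fibre $\mathcal X_t$ over any classical point $t$ has a smooth model with special fibre $X_0$, so Lemma~\ref{l:dvr} applies to $\mathcal X_t$.

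By Kiehl's finiteness theorem and generic freeness, there is $0\neq u\in B$ such that all
\[\mathcal A^{i,j}:=H^j(\mathcal X,\Omega^i_{\mathcal X|S})[\tfrac1u]\]
are finite free over $B':=B[\tfrac1{pu}]$. Locally on $S$, the cohomology of $\Omega^i_{\mathcal X|S}$ is computed by a bounded complex of finite projective modules, compatibly with base change to rigid spaces over any extension field \cite[Proposition~3.2]{Heu}. After inverting $u$, this complex has projective cohomology, which therefore commutes with base change. We get isomorphisms of bigraded algebras
\[\mathcal A\otimes_{B'}C\cong A(X)\qquad\text{and}\qquad\mathcal A\otimes_{B'}k(t)\cong A(\mathcal X_t)\]
for all classical points $t$ with $u(t)\neq0$. As $B\tf$ is Jacobson, these points are Zariski-dense in $\operatorname{Spec}(B')$.

Part 2 now follows from Lemma~\ref{l:dvr}. The polynomial $D$ of Definition~\ref{d:det} can be formed over $B'$, and it is non-zero at $t$. Since $B'\to C$ is injective, it is non-zero over $C$, which gives 1. Finally, the rank over $C$ of a matrix with entries in $B'$ agrees with its rank at all points of a dense open subset. This gives 3.
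\end{proof}

\section{Lefschetz determinants}
Throughout this section, $X$ is a connected smooth proper rigid space over $C$ with smooth projective reduction. We prove Theorem~\ref{t:criterion} by studying the polynomials $D_m$ on $A^2$. They are non-zero by Proposition~\ref{p:input}.1.

\begin{Lemma}\label{l:invariant}
Each $D_m$ is invariant under the automorphisms $u_\xi$ and $\tau_t$ of \eqref{eq:autos}.
\end{Lemma}
\begin{proof}
For any automorphism $g$ of the graded algebra $A$, we have $L_{gc}=gL_cg^{-1}$. Hence
\[D_m(gc)=\det(g|A^{2d-m})\cdot D_m(c)\cdot\det(g|A^m)^{-1}.\]
For $g=u_\xi$, both determinants are $1$ because $u_\xi$ is unipotent. For $g=\tau_t$, they are $1$ by Proposition~\ref{p:input}.2.
\end{proof}

\begin{Lemma}\label{l:nondeg}
Let $d\geq2$ and $y\in A^2$. If $c^{d-1}y=0$ for all $c\in A^2$, then $y=0$.
\end{Lemma}
\begin{proof}
Differentiating with respect to $c$ shows that $xc^{d-2}y=0$ for all $x,c\in A^2$. By Serre duality, $c^{d-2}y=0$. Now take $c$ to be Lefschetz.
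\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
We first show that (b) implies (a). Here $h^{0,2}=1$ by Proposition~\ref{p:input}.2. If (a) fails, then every $\iota_\xi$ vanishes on $A^{1,1}$. Let $\sigma$ generate $A^{2,0}$, and let $c\in A^2$ have $(2,0)$-component $a\sigma$. As $\iota_\xi$ is a derivation which kills $A^{d,d}$, we have
\[0=\iota_\xi(c^d)=d\,a\,c^{d-1}\iota_\xi\sigma.\]
Thus $c^{d-1}\iota_\xi\sigma=0$ whenever $a\neq0$, and by density for all $c$. Lemma~\ref{l:nondeg} gives $\iota_\xi\sigma=0$. So every $\iota_\xi$ vanishes on $A^2$, contradicting (b).

Now assume (a), and set $F:=A^{2,0}\oplus A^{1,1}$. Consider the morphism of affine spaces
\[H^1(X,T_X)\times F\to A^2,\qquad(\xi,c)\mapsto u_\xi(c).\]
Its differential at $(0,\alpha)$ is $(\xi,c)\mapsto\iota_\xi\alpha+c$, which is surjective. The morphism is therefore dominant, so its image meets the non-empty open set $D\neq0$. By Lemma~\ref{l:invariant}, it follows that $D(\omega+\beta)\neq0$ for some $\omega\in A^{2,0}$ and $\beta\in A^{1,1}$. Applying the same lemma to $\tau_t$, we find
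\[D(t^2\omega+\beta)=D(\omega+\beta)\quad\text{for all }t\in C^\times.\]
The left hand side is a polynomial in $t$, so the equation also holds for $t=0$. Hence $\beta\in A^{1,1}$ is a Lefschetz class.

For $i+j\leq d$, multiplication by $\beta^{d-i-j}$ and Serre duality now give
\[A^{i,j}\cong A^{d-j,d-i}\cong(A^{j,i})^\vee.\]
The case $i+j>d$ follows from this by Serre duality.
\end{proof}

\section{Hyperk\"ahler spaces}
Let $X$ be as in Theorem~\ref{t:main}, with symplectic form $\sigma$. By Proposition~\ref{p:input}.2, $A^{0,2}$ is a line, and we choose a generator $\bs$.

\subsection{The quadratic form}
Since $\sigma$ identifies $T_X$ with $\Omega^1_X$, the map
\begin{equation}\label{eq:T-Omega}
H^1(X,T_X)\to A^{1,1},\qquad\xi\mapsto\iota_\xi\sigma
\end{equation}
is bijective. Every $c\in A^2$ thus has a unique expression $c=a\sigma+\iota_\xi\sigma+b\bs$, which we abbreviate by $c=(a,\xi,b)$. We define a symmetric bilinear form on $H^1(X,T_X)$ and a quadratic form on $A^2$ by
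\[\iota_\xi\iota_\eta\sigma=\langle\xi,\eta\rangle\bs,\qquad q(a,\xi,b):=2ab-\langle\xi,\xi\rangle.\]
In these coordinates,
\[u_\eta(a,\xi,b)=\bigl(a,\ \xi+a\eta,\ b+\langle\xi,\eta\rangle+\tfrac a2\langle\eta,\eta\rangle\bigr),\qquad\tau_t(a,\xi,b)=(t^2a,\xi,t^{-2}b).\]
Both preserve $q$. Moreover, if $c=(a,\xi,b)$ with $a\neq0$, then
\begin{equation}\label{eq:normal-form}
c=u_{\xi/a}\Bigl(a\sigma+\frac{q(c)}{2a}\,\bs\Bigr).
\end{equation}

\begin{Lemma}\label{l:power-of-q}
Every non-zero homogeneous polynomial $P$ on $A^2$ that is invariant under all $u_\eta$ and $\tau_t$ is a scalar multiple of a power of $q$.
\end{Lemma}
\begin{proof}
By \eqref{eq:normal-form}, an invariant polynomial is determined by its restriction to the plane $\xi=0$. This restriction is homogeneous and invariant under $\tau_t$, so it is a scalar multiple of a power of $2ab$, which is the restriction of $q$.
\end{proof}

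\begin{proof}[Proof of Theorem~\ref{t:main}.2]
By Lemmas~\ref{l:invariant} and~\ref{l:power-of-q}, each $D_m$ is a non-zero scalar multiple of a power of $q$. For $m=0$, comparing degrees gives $c^{2n}=q(c)^n\kappa$ with $\kappa\neq0$. Hence $D$ and $q$ have the same zeros. If $y$ lies in the radical of $q$, then $(c+ty)^{2n}$ is independent of $t$. Thus $c^{2n-1}y=0$ for all $c$, and $y=0$ by Lemma~\ref{l:nondeg}.
\end{proof}

\subsection{Hodge symmetry}
The class $\sigma$ satisfies a Lefschetz theorem for local reasons. We now show that $\bs$ satisfies one as well.

\begin{Lemma}\label{l:rectangles}
As a bigraded $C[\sigma,\bs]$-module, $A$ is a direct sum of modules
\[V_{r,s}:=C[\sigma,\bs]/(\sigma^{r+1},\bs^{s+1})\quad\text{with generator in bidegree }(n-r,n-s).\]
\end{Lemma}
\begin{proof}
For $0\leq r\leq n$, let $\mathcal P_r$ be the kernel of $\sigma^{r+1}$ on $\Omega^{n-r}_X$. The Lefschetz decomposition of the exterior algebra of a symplectic vector bundle reads
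\[\textstyle\bigoplus_i\Omega^i_X=\bigoplus_{r=0}^n\bigoplus_{e=0}^r\sigma^e\wedge\mathcal P_r.\]
Multiplication by $\bs\in H^2(X,\O_X)$ is functorial in the coherent sheaf, so as $C[\sigma,\bs]$-modules,
\[\textstyle A=\bigoplus_rC[\sigma]/(\sigma^{r+1})\otimes_CH^\ast(X,\mathcal P_r).\]
Write $H^\ast(X,\mathcal P_r)$ as a direct sum of cyclic graded $C[\bs]$-modules. A summand of length $s+1$ generated in $H^j(X,\mathcal P_r)$ yields a direct summand of $A$ with lowest degree $n-r+j$ and highest degree $n+r+j+2s$. Since $q(\sigma+\bs)=2$, the class $\sigma+\bs$ is Lefschetz by Theorem~\ref{t:main}.2. The Lefschetz isomorphisms pass to direct summands, so these two degrees add up to $4n$. This means that $j=n-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}.1]
If $h^{1,1}\neq0$, then condition (b) of Theorem~\ref{t:criterion} holds by \eqref{eq:T-Omega}, and we are done.

Assume that $h^{1,1}=0$. Decompose $A$ into cyclic $C[\sigma]$-modules, graded by total degree. Let $N(r,m)$ be the number of summands of length $r+1$ generated in degree $m$. Define $\bar N(r,m)$ in the same way using $\bs$. These numbers are determined by the ranks of the powers of $\sigma$, respectively $\bs$, on the spaces $A^m$. Thus $N=\bar N$ by Proposition~\ref{p:input}.3. On the other hand, Lemma~\ref{l:rectangles} shows that for $i\leq n$ and all $j$,
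\[N(n-i,i+j)=h^{i,j}-h^{i-2,j},\qquad\bar N(n-i,i+j)=h^{j,i}-h^{j,i-2}.\]
By induction on $i$, we get $h^{i,j}=h^{j,i}$ for $i\leq n$. Serre duality gives the case $i>n$.
\end{proof}

\begin{Remark}
Hodge numbers are locally constant in smooth proper families of rigid spaces \cite[Theorem~1.4]{Heu}. Hence \eqref{eq:sym} holds for every fibre of a family over a connected base, whatever its reduction, provided that one fibre satisfies the hypotheses of Theorem~\ref{t:main} or Theorem~\ref{t:criterion}.
\end{Remark}

\subsection{The Lie algebra}
\begin{proof}[Proof of Theorem~\ref{t:main}.3]
For $q(c)\neq0$, the map $[L_c,-]$ is injective on endomorphisms of $A$ of degree $-2$, by the representation theory of $\sll_2$. So $\Lambda_c$ is the unique solution in degree $-2$ of the linear equation $[L_c,\Lambda_c]=h$. It is therefore a regular function of $c$ on the locus $q\neq0$, homogeneous of degree $-1$. We claim that
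\[\lambda_c:=q(c)\Lambda_c\]
extends to a linear function on $A^2$.

By Lemma~\ref{l:rectangles}, there are commuting $\sll_2$-triples $(L_\sigma,h',\Lambda')$ and $(L_{\bs},h'',\Lambda'')$, where $h'$ and $h''$ act on $A^{i,j}$ by $i-n$ and $j-n$. As $h=h'+h''$, we get for $ab\neq0$
\[\Lambda_{a\sigma+b\bs}=a^{-1}\Lambda'+b^{-1}\Lambda'',\qquad\lambda_{a\sigma+b\bs}=2b\Lambda'+2a\Lambda''.\]
This proves the claim if $h^{1,1}=0$. In general, \eqref{eq:normal-form} gives
\[\lambda_c=u_{\xi/a}\Bigl(\frac{q(c)}{a}\Lambda'+2a\Lambda''\Bigr)u_{\xi/a}^{-1},\]
so $\lambda$ extends to a regular function away from the locus $a=q=0$. If $h^{1,1}\neq0$, then $\langle-,-\rangle\neq0$ because $q$ is non-degenerate, so this locus has codimension two. Hence $\lambda$ is a polynomial. Being homogeneous of degree one, it is linear.

The identities $[L_c,\lambda_c]=q(c)h$ and $[h,\lambda_c]=-2\lambda_c$ now hold for all $c$ by density. As the Lefschetz classes span $A^2$, the result follows from Lemma~\ref{l:lie}.
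\end{proof}

\subsection{Applications}
The next proof follows the K\"ahler case \cite{Sal,Guan}.

\begin{proof}[Proof of Corollary~\ref{c:b2}]
Let $X_0$ be the special fibre. As the model is smooth and $\omega_X$ is trivial, so is $\omega_{X_0}$. By flatness, $\chi(X,\Omega^i)=\chi(X_0,\Omega^i)$. Put $e:=\sum_m(-1)^mb_m$. For a variety with $c_1=0$, the Riemann--Roch theorem gives the identity \cite{LW}
\[\textstyle\sum_{i,j}(-1)^{i+j}(i-n)^2h^{i,j}=\tfrac{d}{12}\,e.\]
By Theorem~\ref{t:main}.1, the same holds with $(j-n)^2$ in place of $(i-n)^2$. The analogous sum with $(i-n)(j-n)$ vanishes, because $h^{i,j}=h^{2n-i,j}$. Hence $\sum_m(-1)^m(m-d)^2b_m=\tfrac d6e$. For $d=4$, this says that
\[b_4=46-25b_1+10b_2-b_3.\]
Use an orthonormal basis to identify $\Sym^2A^2$ with the symmetric matrices. By polarising the relation $c^4=q(c)^2\kappa$, we see that the product pairing on $\Sym^2A^2$ is a non-zero multiple of $\tr(S)\tr(T)+2\tr(ST)$. This is non-degenerate, so $\Sym^2A^2\to A^4$ is injective. Thus $b_2(b_2+1)/2\leq46+10b_2$, which is equivalent to $b_2\leq23$.
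\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:charp}]
We may assume that the ground field $k$ is algebraically closed. The Pfaffian of the symplectic form trivialises $\omega_Y$. By \cite[Theorem~A]{BT}, a smooth proper variety with trivial canonical bundle, torsion-free crystalline cohomology and degenerate Hodge--de Rham spectral sequence has unobstructed deformations in mixed characteristic. So $Y$ lifts to a smooth proper formal scheme $\mathfrak Y$ over $W(k)$. Let $X$ be its generic fibre over $C$.

By semicontinuity, $h^{i,j}(X)\leq h^{i,j}(Y)$. On the other hand, our assumptions give
\[\textstyle\sum_{i+j=m}h^{i,j}(Y)=\operatorname{rk}H^m_\crys(Y/W)=\dim H^m_\dR(X)\leq\sum_{i+j=m}h^{i,j}(X).\]
Hence $X$ and $Y$ have the same Hodge numbers, and all $H^j(\mathfrak Y,\Omega^i)$ are torsion-free. In particular, the symplectic form lifts to $\mathfrak Y$, where it is still non-degenerate, and $h^{2,0}(X)=1$. We conclude by Theorem~\ref{t:main}.1 and Corollary~\ref{c:b2}.
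\end{proof}

\section{A symplectic counterexample}\label{s:example}
We now show that the condition $h^{2,0}=1$ cannot be dropped from Theorem~\ref{t:main}. As in \cite{Pet}, we use a non-algebraic formal abelian scheme with an action of a cyclic group.

\begin{Proposition}
Let $p$ be an odd prime that generates $(\Z/13)^\times$. Then there is a smooth proper rigid space of dimension $8$ over $C$ with smooth projective reduction and a non-degenerate $2$-form, such that $h^{2,0}=4$, $h^{3,0}=8$ and $h^{0,3}=6$.
\end{Proposition}
\begin{proof}
Let $W=W(\overline\F_p)$, and let $\zeta\in W$ be a primitive $13$-th root of unity. Put
\[\Phi:=\{\pm1,\pm2,\pm3\},\qquad\Phi':=\{\pm4,\pm5,\pm6\}\qquad\text{in }(\Z/13)^\times.\]
Let $M$ be the Dieudonn\'e module with basis $e_a$ for $a\in(\Z/13)^\times$, where $Fe_a=pe_{pa}$ for $a\in\Phi$ and $Fe_a=e_{pa}$ for $a\in\Phi'$. We let $\Z[\zeta_{13}]$ act on it by $\zeta_{13}e_a=\zeta^ae_a$.

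Let $J$ be the Jacobian of the genus $6$ curve $y^2=x^{13}+1$ over $\overline\F_p$, with its action of $\Z[\zeta_{13}]$. Frobenius permutes the twelve eigenspaces in the isocrystal of $J$ transitively, so they are lines. An isocrystal with such an action is determined by the valuation of $F^{12}$ on one eigenline. This valuation is $6$ both for $J$ and for $M$. Hence $M$ is the contravariant Dieudonn\'e module of an abelian variety with $\Z[\zeta_{13}]$-action which is isogenous to $J$.

The submodule $\bigoplus_{a\in\Phi}We_a$ lifts the Hodge filtration of $M/p$ and is stable under the action. By the theorems of Grothendieck--Messing and Serre--Tate \cite{Mes}, it defines a formal abelian scheme $\mathfrak A$ over $W$ with an action of $G=\Z/13$. The characters of $G$ on $H^0(\mathfrak A,\Omega^1)$ are given by $\Phi$, and those on $H^1(\mathfrak A,\O)$ by $\Phi'$.

Let $\mathfrak B$ be the completion of an abelian surface over $W$, on which $G$ acts by translation by a point of order $13$. Then $G$ acts freely on $\mathfrak A\times\mathfrak B$. The quotient is smooth and proper with projective special fibre, and we take $X$ to be its generic fibre over $C$. The sum of $\sum_{a=1}^3e_a\wedge e_{-a}$ and a volume form on $\mathfrak B$ descends to a non-degenerate $2$-form on $X$.

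The Hodge cohomology of $X$ consists of the $G$-invariants in an exterior algebra. The numbers of subsets of $\Phi$ of size $0,1,2,3$ with sum zero are $1,0,3,2$. For $\Phi'$ they are $1,0,3,0$, since no sum $\pm4\pm5\pm6$ is divisible by $13$. As $G$ acts trivially on the cohomology of $\mathfrak B$, we obtain $h^{2,0}=3+1=4$, $h^{3,0}=2+3\cdot2=8$ and $h^{0,3}=3\cdot2=6$.
\end{proof}

\appendix
\section{Recognising orthogonal Lie algebras}
This appendix contains the linear algebra used for Theorem~\ref{t:main}.3. It is close in spirit to the theory of Jordan--Lefschetz pairs in \cite{LL}, and we give a direct proof.

\begin{Lemma}\label{l:lie}
Let $(V,q)$ be a non-degenerate quadratic space of dimension $\geq2$ over $C$, and let $M$ be a finite-dimensional $C$-vector space. Let $h\in\End(M)$, and let $L,\lambda:V\to\End(M)$ be linear maps with $L$ injective, such that for all $x,y\in V$,
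\[[h,L_x]=2L_x,\qquad[h,\lambda_x]=-2\lambda_x,\qquad[L_x,L_y]=0,\qquad[L_x,\lambda_x]=q(x)h.\]
Then the $L_x$ and $\lambda_x$ generate a Lie algebra $\mathfrak g$ isomorphic to $\so(V\oplus U)$.
\end{Lemma}
\begin{proof}
Write $(x,y)$ for the symmetric bilinear form with $(x,x)=q(x)$. Polarisation gives
\[[L_x,\lambda_y]=(x,y)h+\mu(x,y)\]
with $\mu$ alternating. By the Jacobi identity, $[[L_x,\lambda_y],L_z]$ is symmetric in $x,z$. We claim that
\begin{equation}\label{eq:triple1}
[[L_x,\lambda_y],L_z]=2\bigl((x,y)L_z+(z,y)L_x-(z,x)L_y\bigr).
\end{equation}
Indeed, the difference of the two sides is symmetric in $x,z$ and alternating in $x,y$, and any trilinear map with these properties is zero.

If $q(c)\neq0$, then $(L_c,h,q(c)^{-1}\lambda_c)$ is an $\sll_2$-triple. In its representation on $\End(M)$, the vector $\lambda_y$ has weight $-2$ and is killed by $\operatorname{ad}(L_c)^3$, by \eqref{eq:triple1}. So it is killed by $\operatorname{ad}(\lambda_c)$. By density, all the $\lambda_x$ commute. The argument for \eqref{eq:triple1} now also gives
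\begin{equation}\label{eq:triple2}
[[L_x,\lambda_y],\lambda_z]=2\bigl(-(x,y)\lambda_z+(z,y)\lambda_x-(z,x)\lambda_y\bigr).
\end{equation}
Next, $\lambda$ is injective. Indeed, if $\lambda_y=0$ and $q(x)\neq0$, then \eqref{eq:triple1} with $z=x$ gives $2(x,y)x=q(x)y$. Pairing with $x$ shows that $(x,y)=0$, hence $y=0$.

It follows that $\mathfrak g=\lambda(V)\oplus\mathfrak g_0\oplus L(V)$, where $\mathfrak g_0$ is spanned by $h$ and the $\mu(x,y)$. By \eqref{eq:triple1}, the action on $L(V)\cong V$ defines a surjection $\mathfrak g_0\to C\oplus\so(V)$. It is bijective for dimension reasons. So $\mathfrak g$ has the same dimension as $\so(V\oplus U)$, and the above formulas express all of its brackets in terms of $(V,q)$. Thus its isomorphism class does not depend on $M$.

It remains to give one example. Let $M=V\oplus U$, where $U$ has an isotropic basis $e,f$ with $(e,f)=-1$. Let $h$ act by $-2,0,2$ on $e,V,f$, and for $y\in V$ set
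\[L_xe=x,\quad L_xy=(x,y)f,\quad L_xf=0,\qquad\lambda_xf=2x,\quad\lambda_xy=2(x,y)e,\quad\lambda_xe=0.\]
These operators satisfy the hypotheses and lie in $\so(M)$. Comparing dimensions shows that they generate it.
\end{proof}

\end{document}
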